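\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\ep{\varepsilon}
\def\l{\lambda}

\begin{document}

\title[The Katznelson--Tzafriri theorem for Besov functions]{An elementary proof of the Katznelson--Tzafriri theorem for analytic Besov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a power-bounded operator $T$ on a Banach space admits a bounded functional calculus for the analytic Besov algebra $\B(\D)$. Batty and Seifert showed that $\|T^nf(T)\|\to0$ for every $f\in\B(\D)$ which is zero on $\sigma(T)\cap\T$. We give a short proof of their theorem, based on the product rule, Weierstrass's approximation theorem and the spectral radius formula. For arbitrary $f\in\B(\D)$, the same argument bounds $\limsup_{n\to\infty}\|T^nf(T)\|$ by a constant times the maximum of $|f|$ on $\sigma(T)\cap\T$.
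\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a complex Banach space and $L(X)$ is the algebra of bounded operators on $X$. We write $\D$ for the open unit disc, $\T$ for its boundary, $A(\D)$ for the disc algebra and $\|\cdot\|_\infty$ for the supremum norm. If $T\in L(X)$ is power-bounded, then $\sigma(T)\subseteq\overline\D$, and $\sigma_u(T):=\sigma(T)\cap\T$ is called the unitary spectrum of $T$. Given a Banach algebra $\A$ of functions on $\D$ containing the polynomials, a \emph{bounded $\A$-calculus} for $T$ is a bounded homomorphism $f\mapsto f(T)$ of $\A$ into $L(X)$ which takes its usual values on polynomials.

Every power-bounded operator has such a calculus for the algebra $W^+(\D)$ of absolutely convergent Taylor series. Katznelson and Tzafriri \cite[Theorem~5]{KT86} proved that $\|T^nf(T)\|\to0$ if $f\in W^+(\D)$ is of spectral synthesis with respect to $\sigma_u(T)$. This means that $f$ can be approximated, in the norm of the Wiener algebra of $\T$, by functions which are zero near $\sigma_u(T)$.

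For some classes of operators it is enough that $f=0$ on $\sigma_u(T)$. This was shown for Hilbert space contractions by Esterle, Strouse and Zouakia \cite{ESZ90}, and for polynomially bounded operators and $f\in A(\D)$ by K\'erchy and van Neerven \cite[Proposition~1.6]{KvN97}. L\'eka \cite{Lek09} proved it for power-bounded operators on Hilbert spaces and $f\in W^+(\D)$. For a Hilbert space contraction, Mustafayev \cite{Mus10} and Zarrabi \cite{Zar13} identified the limit of $\|T^nf(T)\|$ as the maximum of $|f|$ on $\sigma_u(T)$. The survey \cite{BSsurv} describes these and many other developments.

The algebra $\B(\D)$ of analytic Besov functions, defined in Section~\ref{BD}, lies between $W^+(\D)$ and $A(\D)$. A bounded $\B(\D)$-calculus exists for each power-bounded operator on a Hilbert space \cite{Pel82} and for each Ritt operator \cite{Vit05}. The subject of this paper is the following result, \cite[Theorem~1.5]{BS}.

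\begin{thm}[Batty, Seifert]\label{BSthm}
If $T\in L(X)$ is power-bounded and has a bounded $\B(\D)$-calculus, then $\|T^nf(T)\|\to0$ as $n\to\infty$ for every $f\in\B(\D)$ such that $f=0$ on $\sigma_u(T)$.
\end{thm}

The proof in \cite{BS}, which is the only earlier one known to us, has five steps. It passes to the limit isometry $V$ of $T$. It derives an integral condition on the resolvent of $V$ from the calculus, by estimating the Besov norms of certain kernels. It uses work of Cojuhari and Gomilko \cite{CG08} to deduce that $V$ is polynomially bounded. It applies the theorem of K\'erchy and van Neerven to obtain strong convergence. Finally it moves to $\ell^\infty(X)$ to obtain convergence in norm.

We give a direct proof which needs none of these steps. It yields the following estimate, of which Theorem~\ref{BSthm} is the case when the right-hand side is zero. A maximum over the empty set is taken to be $0$.

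\begin{thm}\label{main}
Suppose that $T\in L(X)$ is power-bounded and has a bounded $\B(\D)$-calculus, of norm $K$. Then
\[
\limsup_{n\to\infty}\|T^nf(T)\|\le 2K\max_{\l\in\sigma_u(T)}|f(\l)|,\qquad f\in\B(\D).
\]
\end{thm}

There are two ingredients. First, for large $n$ the Besov norm of $z^nf$ is controlled by $\|f\|_\infty$, so the theorem is really a statement about the supremum norm. Second, in that norm one can divide approximately by a high power of a polynomial $g$. When $g(T)$ has spectral radius less than $1$, the corresponding power of $g(T)$ is negligible.

Both ingredients have antecedents. The first is an elementary relative of the logarithmic estimates for band-limited polynomials associated with the Besov calculus; see \cite{Pel82}, \cite{Vit05} and \cite{Haa11}. The division is a form of the classical device used to describe the closed ideals of $C(\T)$, and it does the work which is done in \cite{KvN97} by a $C(\T)$-calculus for the limit isometry. Seminorms defined by the asymptotic size of $T^nS$ or $T^nx$ are a standard tool in the subject; see \cite{AR89} and \cite{Vu92}.

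Section~\ref{BD} contains the first ingredient and Section~\ref{PE} the second. They are combined in Section~\ref{KT}, which ends with some remarks and a discussion of larger algebras. No result from the papers cited above is used in the proof of Theorem~\ref{main}.

\section{The algebra $\B(\D)$}\label{BD}

For a holomorphic function $f$ on $\D$, put $m_f(r):=\max_{|z|=r}|f'(z)|$. The algebra $\B(\D)$ consists of those $f$ for which $m_f$ is integrable on $(0,1)$. As in \cite{BS}, it carries the norm
\[
\|f\|_\B:=\|f\|_\infty+\int_0^1m_f(r)\,dr.
\]
Part (a) below is well known, and it gives a meaning to the values of $f$ on $\T$.

\begin{prop}\label{shift}
Let $f\in\B(\D)$.
\begin{enumerate}[\rm(a)]
\item $f$ extends continuously to $\overline\D$, and it is a uniform limit of polynomials.
\item $z^nf\in\B(\D)$ for all $n\ge1$, and $\limsup_{n\to\infty}\|z^nf\|_\B\le2\|f\|_\infty$.
\end{enumerate}
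\end{prop}

\begin{proof}
(a) If $0<r<s<1$, then $|f(sz)-f(rz)|\le\int_r^1m_f(t)\,dt$ for $z\in\T$, and hence for $z\in\overline\D$. So the functions $z\mapsto f(rz)$ converge uniformly on $\overline\D$ as $r\to1-$. Each of them is the uniform limit of its Taylor polynomials.

\noindent(b) By the product rule, $m_{z^nf}(r)\le nr^{n-1}\|f\|_\infty+r^nm_f(r)$. Hence
\[
\|z^nf\|_\B\le2\|f\|_\infty+\int_0^1r^nm_f(r)\,dr,
\]
and the integral tends to $0$ by dominated convergence.
\end{proof}

\section{An estimate for polynomials}\label{PE}

The next result replaces the unit circle by the unitary spectrum in an asymptotic bound, with no change in the constant. Recall that the supremum norm of a polynomial is the same on $\D$ as on $\T$.

\begin{prop}\label{poly}
Let $T\in L(X)$ be power-bounded, and write
\[
q(p):=\limsup_{n\to\infty}\|T^np(T)\|.
\]
Suppose that $q(p)\le C\|p\|_\infty$ for all polynomials $p$. Then
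\[
q(p)\le C\max_{\l\in\sigma_u(T)}|p(\l)|
\]
for all polynomials $p$.
\end{prop}

\begin{proof}
Note that $q$ is a seminorm and that $q(z^mp)=q(p)$ for $m\ge0$. By homogeneity, it is enough to show that $q(p)\le C$ when $|p|<1$ on $\sigma_u(T)$. In that case $\{\l\in\sigma(T):|p(\l)|\ge1\}$ is a compact subset of $\D$. So, for a sufficiently large $N$, the polynomial $g:=z^Np$ satisfies $|g|<1$ on the whole of $\sigma(T)$. Since $\sigma(g(T))=g(\sigma(T))$, the spectral radius formula gives
\begin{equation}\label{decay}
\lim_{k\to\infty}\|g(T)^k\|=0.
\end{equation}

Fix $k\ge1$, and consider the continuous function $u:=\overline{g}^{\,k}/(1+|g|^{2k})$ on $\T$. At every point of $\T$,
\[
|u|<1\qquad\text{and}\qquad|g-ug^{k+1}|=\frac{|g|}{1+|g|^{2k}}<1.
\]
As $\T$ is compact, both inequalities remain true when $u$ is replaced by a sufficiently good uniform approximation. By Weierstrass's theorem we may take this to be a trigonometric polynomial $z^{-m}h$, where $m\ge0$ and $h$ is a polynomial. Thus
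\[
\|h\|_\infty\le1\qquad\text{and}\qquad\|z^mg-hg^{k+1}\|_\infty\le1.
\]
Applying the hypothesis to these two polynomials, we obtain
\begin{align*}
q(p)=q(z^mg)&\le q(z^mg-hg^{k+1})+q(h)\,\|g(T)^{k+1}\|\\
&\le C+C\,\|g(T)^{k+1}\|.
\end{align*}
Now let $k\to\infty$ and use \eqref{decay}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{KT}

\begin{proof}[Proof of Theorem \ref{main}]
For $f\in\B(\D)$, let $q(f):=\limsup_{n\to\infty}\|T^nf(T)\|$. Since $T^nf(T)=(z^nf)(T)$, Proposition~\ref{shift}(b) gives
\begin{equation}\label{sup}
q(f)\le2K\|f\|_\infty,\qquad f\in\B(\D).
\end{equation}
In particular, Proposition~\ref{poly} applies with $C=2K$. Given $f\in\B(\D)$ and $\ep>0$, use Proposition~\ref{shift}(a) to choose a polynomial $p$ with $\|f-p\|_\infty\le\ep$. Then
\[
q(f)\le q(f-p)+q(p)\le2K\ep+2K\Big(\max_{\l\in\sigma_u(T)}|f(\l)|+\ep\Big).
\]
Letting $\ep\to0$ proves Theorem~\ref{main}, and with it Theorem~\ref{BSthm}.
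\end{proof}

\begin{rems}
(a) The estimate in Theorem~\ref{main} is sharp up to the constant. For a polynomial $p$ and $\l\in\sigma_u(T)$, we have $\l^np(\l)\in\sigma(T^np(T))$, so $|p(\l)|\le\|T^np(T)\|$. Uniform approximation and \eqref{sup} then give
\[
\max_{\l\in\sigma_u(T)}|f(\l)|\le\liminf_{n\to\infty}\|T^nf(T)\|,\qquad f\in\B(\D).
\]

\noindent(b) If $\|p(T)\|\le C\|p\|_\infty$ for all polynomials $p$, then the hypothesis of Proposition~\ref{poly} holds with the same $C$, and the conclusion extends to $A(\D)$ by density. This recovers the theorem of K\'erchy and van Neerven. For a Hilbert space contraction we may take $C=1$, by von Neumann's inequality. Together with the argument in (a), this recovers the formula of Mustafayev and Zarrabi.

\noindent(c) Let $X$ be a Hilbert space and $M:=\sup_{n\ge0}\|T^n\|<\infty$. A standard transference computation (compare \cite{Haa11}) verifies the hypothesis of Proposition~\ref{poly} with $C=M^2$. Indeed, if $p$ has degree $d$ and $x,y\in X$ are unit vectors, then
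\begin{multline*}
(n+1)\langle T^np(T)x,y\rangle\\
=\frac1{2\pi}\int_{-\pi}^{\pi}p(e^{i\theta})\bigg\langle\sum_{j=0}^{n+d}e^{-ij\theta}T^jx,\ \sum_{j=0}^{n}e^{-ij\theta}(T^*)^{n-j}y\bigg\rangle\,d\theta.
\end{multline*}
The Cauchy--Schwarz inequality and Parseval's identity yield
\[
\|T^np(T)\|\le M^2\Big(1+\frac{d}{n+1}\Big)^{1/2}\|p\|_\infty.
\]
Hence $2K$ may be replaced by $M^2$ in Theorem~\ref{main}. Approximating $f\in W^+(\D)$ by its Taylor polynomials also gives a proof of L\'eka's result which does not involve Besov functions.
\end{rems}

Batty and Seifert also consider algebras between $\B(\D)$ and $A(\D)$. Our argument covers these as follows.

\begin{thm}\label{larger}
Let $\A$ be a Banach algebra with continuous inclusions $\B(\D)\subseteq\A\subseteq A(\D)$. Suppose that $T\in L(X)$ is power-bounded and has a bounded $\A$-calculus, whose restriction to $\B(\D)$ has norm $K$. Then the estimate of Theorem~\ref{main} holds for all $f$ in the closure of the polynomials in $\A$.
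\end{thm}

\begin{proof}
The estimate holds for polynomials by Theorem~\ref{main}. Both sides of it are continuous in $f$ for the norm of $\A$, because $T$ is power-bounded and $\A$ is continuously included in $A(\D)$.
\end{proof}

When the polynomials are dense in $\A$, this contains \cite[Theorem~4.3]{BS}. That result is stated without a density assumption, although its analogue for semigroups \cite[Theorem~2.1]{BScont} has a corresponding restriction on $f$. Without density an $\A$-calculus need not be unique, and the following example shows that some restriction is then necessary. It has no bearing on Theorem~\ref{BSthm}.

\begin{exa}
Put $r_k:=1-e^{-\pi k}$ and $\Delta_kf:=f(r_{2k})-f(r_{2k+1})$ for $k\ge1$. Let $\A$ be the Banach space of all $f\in A(\D)$ for which
\[
\|f\|_\A:=\|f\|_\infty+\sup_{N\ge2}\frac1{\log N}\sum_{k=1}^N|\Delta_kf|<\infty.
\]
The identity
\begin{equation}\label{leib}
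\Delta_k(fg)=f(r_{2k})\Delta_kg+g(r_{2k+1})\Delta_kf
\end{equation}
shows that $\A$ is a Banach algebra. It contains $\B(\D)$ continuously, since $\sum_{k}|\Delta_kf|\le\|f\|_\B$.

Let $\delta(f)$ be the limit of $(\log N)^{-1}\sum_{k=1}^N\Delta_kf$ along a fixed free ultrafilter on the integers $N\ge2$. Then $\delta$ is a bounded functional on $\A$ which is zero on $\B(\D)$. By \eqref{leib} and the continuity of $f$ and $g$ at $1$, we have $\delta(fg)=f(1)\delta(g)+g(1)\delta(f)$. So
\[
f(T):=\begin{pmatrix}f(1)&\delta(f)\\0&f(1)\end{pmatrix}
\]
defines a bounded $\A$-calculus for the identity operator $T$ on $\C^2$.

Now take $f(z):=(1-z)^i/(2-\log(1-z))$, using principal branches. The numerator is bounded, so $f\in A(\D)$ and $f(1)=0$. Since $f(r_k)=(-1)^k/(2+\pi k)$, we have $\Delta_kf\sim1/(\pi k)$. Hence $f\in\A$ and $\delta(f)=1/\pi$. Thus $f$ is zero on $\sigma_u(T)=\{1\}$, but $T^nf(T)$ is a non-zero operator independent of $n$.
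\end{exa}

\end{document}
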